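\documentclass[10pt]{amsart}
\usepackage[letterpaper,left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\avol}{\widehat{\operatorname{vol}}_{\mathrm{alt}}}

\begin{document}

\title{Mobility and volume of numerical cycle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective variety of dimension $n$ and $\alpha$ a numerical class of $k$-cycles on it. Lehmann attached two invariants to $\alpha$: the mobility, which counts the general points lying on cycles in the multiples of $\alpha$, and a volume, defined by intersecting nef divisors on birational models of $X$. He asked whether they always agree.

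We show that they do not, and that their ratio can be unbounded on a fixed smooth rational variety. This happens for $(n,k)=(5,3)$, and for every $3\leq k\leq n-2$ as soon as $n\geq 9$.

In each codimension at least two it also happens for complete intersections of ample divisors on a flag variety. There the ratio remains unbounded if birational models are replaced by finite collections of generically finite covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Since the work of O.~Zariski on surfaces, the asymptotic behaviour of linear systems has been studied by reducing it to intersection numbers. The volume of a big divisor $L$ on a smooth projective variety $X$ of dimension $n$ illustrates this principle. By definition it measures how many general points of $X$ can be imposed on a member of $|mL|$ for large $m$. By the approximation theorem of T.~Fujita \cite{Fuj}, it is also the supremum of the numbers $A^n$, where $A$ runs through the nef divisors on birational models of $X$ that are dominated by $L$.

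\subsection{}
Both descriptions make sense for cycles of any dimension $k<n$. Put $c=n-k$, and for an integral numerical class $\alpha$ let $\mc(\alpha)$ be the largest number of general points of $X$ lying on an effective cycle of class $\alpha$. Following a suggestion of O.~Debarre, L.~Ein, R.~Lazarsfeld and C.~Voisin \cite{DELV}, B.~Lehmann introduced in \cite{Le} the \emph{mobility}
\begin{equation}\label{eq.mob}
\mob(\alpha)=\limsup_{m\to\infty}\ \frac{\mc(m\alpha)}{m^{n/c}/n!}.
\end{equation}
In the same paper he defined the \emph{volume}
\begin{equation}\label{eq.vol}
\hvol(\alpha)=\sup\,\{A^n \mid \phi_*(A^{c})\preceq\alpha\},
\end{equation}
where $\phi\colon X'\to X$ is birational, $A$ is a big and nef $\bR$-divisor on $X'$, and $\beta\preceq\alpha$ means that $\alpha-\beta$ is pseudo-effective. He proved that both functions are continuous, that both are positive exactly on the big cone, and that $\hvol\leq\mob$. The main question of his paper \cite[Question 1.10]{Le} is whether
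\begin{equation}\label{eq.question}
\hvol(\alpha)=\mob(\alpha)
\end{equation}
for every pseudo-effective class $\alpha$ of dimension $0<k<n$. This would extend Fujita's theorem to all cycles.

\subsubsection{}
The equality \eqref{eq.question} holds for divisors. For curves the volume was first studied by J.~Xiao \cite{Xi}. Lehmann and Xiao proved in \cite[Theorem 1.3]{LX} that curve classes on a smooth variety satisfy
\begin{equation}\label{eq.curves}
\hvol(\alpha)\leq\mob(\alpha)\leq n!\,\hvol(\alpha),
\end{equation}
and they reduced \eqref{eq.question} for curves to the case of powers of an ample divisor. For the intermediate dimensions, Lehmann remarks that it may be necessary to admit more positive classes in \eqref{eq.vol}. We know, however, of no earlier example in which the two functions differ.

In this paper we answer Lehmann's question in the negative. We show moreover that no analogue of \eqref{eq.curves} holds in general, even with a constant depending on $X$.

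\subsection{}\label{intro.flag}
Section \ref{sec.prelim} collects the definitions and the inequalities that we use. Our first main result is proved in Section \ref{sec.flag}. Let $Y\subset\bP^N\times\check\bP^N$ be the incidence variety of points and hyperplanes, with hyperplane classes $H_1$ and $H_2$. Fix $a\geq b\geq1$, put $c=a+b$, and suppose $N\geq 2c$. For the complete intersection classes
\[
\alpha_t=(H_1+tH_2)^a\,(tH_1+H_2)^b,\qquad 0<t\leq1,
\]
we show (Theorem \ref{thm.flag}) that
\[
\mob(\alpha_t)\geq t^{N-1},\qquad\text{while}\qquad \hvol(\alpha_t)\ \text{ has order }\ t^{N-1+b/c}\ \text{ as }t\to0 .
\]
The second estimate persists if in \eqref{eq.vol} one allows generically finite covers of $X$, and adds up the contributions of finitely many of them. The smallest instance is a product of two ample classes on a smooth divisor of bidegree $(1,1)$ in $\bP^4\times\bP^4$.

\subsection{}
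In these examples the cycles have large dimension compared with their codimension. Our second main result, in Section \ref{sec.quotient}, removes this restriction. For every pair $(n,k)$ with
\[
3\leq k\leq n-2,\qquad (n,k)\neq(6,3),\ (6,4),\ (7,3),\ (8,4),
\]
we construct a smooth projective rational $n$-fold on which $\mob/\hvol$ is unbounded on the big classes of dimension $k$ (Theorem \ref{thm.quotient}). For $(n,k)=(5,3)$ it is a $\bP^2$-bundle over a three-dimensional quadric, carrying classes $\alpha_t$ with
\[
\mob(\alpha_t)\geq10\,(t^2+t^3)\qquad\text{and}\qquad\hvol(\alpha_t)\leq10\,(8t)^{5/2}.
\]
Our arguments do not decide \eqref{eq.question} for $k\leq2$, nor for the four pairs listed above.

\subsection{}
In view of \ref{intro.flag}, one might try to repair \eqref{eq.vol} by allowing products of \emph{different} nef divisors on a birational model. In Section \ref{sec.mixed} we show that this fails too: such products may capture only an arbitrarily small fraction of the mobility of a class that dominates them (Theorem \ref{thm.mixed}).

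\subsection{}
The lower bounds for the mobility are elementary, and the point is to bound $A^n$ uniformly over all models. We do this with the Khovanskii--Teissier inequality and its reverse form, for which see \cite{LX2}, \cite{JL} and \cite{HX}. We apply them both on the model and on the preimages of certain subvarieties covering $Y$, and we combine the outcomes through the linear relations among the classes of these subvarieties. The use of the Hodge index theorem to constrain the class of an irreducible cycle is classical; for products of projective spaces the resulting constraints are analysed by J.~Huh in \cite{Huh}.

\section{Cycle classes and intersection inequalities}\label{sec.prelim}

\subsection{Mobility and volume}

\subsubsection{}
We work over $\bC$, and varieties are irreducible and reduced. A \emph{nef class} is the numerical class of a nef $\bR$-Cartier divisor. An \emph{alteration} is a surjective and generically finite morphism of projective varieties. We often omit pullbacks from the notation. The symbol $x\lesssim y$ means that $x\leq Cy$ for a positive constant $C$ depending only on the dimension of the ambient variety.

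Let $X$ be a projective variety of dimension $n$, let $0<k<n$ and put $c=n-k$. We write $N_k(X)$ for the real vector space of numerical classes of $k$-cycles. By \cite[Theorem 1.2]{Le}, the function \eqref{eq.mob} extends to a continuous function on $N_k(X)$, homogeneous of degree $n/c$, which is positive exactly on the big classes. We also need the following enlargement of \eqref{eq.vol}.

\begin{defi}
For a pseudo-effective class $\alpha\in N_k(X)$ we put
\[
\avol(\alpha)=\sup\Big\{\sum_{l}A_l^n\ \Big|\ \sum_l\phi_{l*}(A_l^c)\preceq\alpha\Big\},
\]
where the supremum is over all finite collections of alterations $\phi_l\colon X_l\to X$ and nef classes $A_l$ on $X_l$.
\end{defi}

Clearly $\hvol\leq\avol$. By resolution of singularities and the projection formula, in both definitions it is enough to consider smooth models.

\subsubsection{}
The next statement is a variant of Lehmann's inequality $\hvol\leq\mob$, obtained by the same count of sections.

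\begin{prop}\label{prop.lower}
Let $\pi\colon X'\to X$ be an alteration and let $B_1,\dots,B_c$ be nef classes on $X'$. Then
\[
\mob\big(\pi_*(B_1\cdots B_c)\big)\ \geq\ \min_i B_i^n .
\]
\end{prop}

\begin{proof}
By continuity and homogeneity we may assume that the $B_i$ are very ample divisors. Put $\alpha=\pi_*(B_1\cdots B_c)$, fix $m\geq1$ and let $s=\min_i h^0(X',mB_i)-n$.

Embed $X'$ in $\bP^M$ by $|mB_i|$. A general linear subspace of dimension $M-n$ meets $X'$ in a finite set. This set spans the subspace, because a general hyperplane section of a non-degenerate variety is non-degenerate. Since $s\leq M-n+1$, there are $s$ independent points of $X'$ whose span meets $X'$ in a finite set, and this is an open condition on the points. Hence, for general $x_1,\dots,x_s\in X'$ and for every $i$, the members of $|mB_i|$ through these points have a finite base locus.

We can therefore choose successively divisors $D_i\in|mB_i|$ through $x_1,\dots,x_s$ such that $D_i$ contains no component of $D_1\cap\dots\cap D_{i-1}$. The cycle $D_1\cdots D_c$ is effective and passes through the $x_j$. As $\pi$ is quasi-finite near the $x_j$, its push-forward passes through the $\pi(x_j)$. Thus $\mc(m^c\alpha)\geq s$, and we conclude by letting $m\to\infty$.
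\end{proof}

\subsection{Preliminary lemmas}

The two inequalities below are the Khovanskii--Teissier inequality (see \cite[\S1.6]{Laz}) and a reverse form of it. The derivation of the second from the Hodge index theorem is known (see \cite{BH} and \cite{HX}), and we include it for convenience.

\begin{lem}\label{lem.hodge}
Let $A,B,D$ be nef classes on a projective variety $Z$. In each formula let $\Omega$ be a product of nef classes such that the total degree is $\dim Z$. Then
\begin{enumerate}
\item $(\Omega A^2)(\Omega B^2)\leq(\Omega AB)^2$;
\item $(\Omega A^{u+v})(\Omega B^uD^v)\leq2^{uv}\,(\Omega A^vB^u)(\Omega A^uD^v)$ for all integers $u,v\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that all the classes are very ample. Suppose first that $\Omega$ has degree $\dim Z-2$, and write $\langle x,y\rangle=\Omega xy$. By the Hodge index theorem on a complete intersection surface, this form is negative semi-definite on $A^\perp$. This gives (1).

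Write $B=\beta A+B_0$ and $D=\delta A+D_0$ with $B_0,D_0\in A^\perp$ and $\beta,\delta>0$. From $\langle B,B\rangle\geq0$ we get $-\langle B_0,B_0\rangle\leq\beta^2\langle A,A\rangle$, and similarly for $D_0$. The Cauchy--Schwarz inequality gives $\langle B_0,D_0\rangle\leq\beta\delta\langle A,A\rangle$. Hence $\langle B,D\rangle\leq2\beta\delta\langle A,A\rangle$, which is (2) for $u=v=1$.

In general put $f(i,j)=\Omega A^{u+v-i-j}B^iD^j>0$. By the case just treated,
\[
f(i,j)\,f(i+1,j+1)\leq2\,f(i+1,j)\,f(i,j+1)\qquad(0\leq i<u,\ 0\leq j<v).
\]
The product of these inequalities telescopes to $f(0,0)f(u,v)\leq2^{uv}f(u,0)f(0,v)$.
\end{proof}

By Lemma \ref{lem.hodge}(1), any sequence of the form $z_i=\Omega A^iB^{d-i}$ is log-concave. If its terms are positive, the ratios $z_i/z_{i-1}$ are thus non-increasing, and
\begin{equation}\label{eq.logconc}
z_j/z_{j-1}\ \leq\ (z_j/z_0)^{1/j}\ \leq\ (z_i/z_0)^{1/i}\qquad\text{for }1\leq i\leq j\leq d .
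\end{equation}

\begin{lem}\label{lem.translate}
Let $Y$ be a projective variety, homogeneous under a connected algebraic group. Let $f\colon Z\to Y$ and $\tau\colon T\to Y$ be morphisms from smooth projective varieties, with $f$ surjective, and let $U\subset Z$ be a dense open subset. For a general element $g$ of the group, let $T'$ be the fibre product of $f$ and $g\circ\tau$. Then:
\begin{enumerate}
\item $T'$ is smooth of pure dimension $\dim Z+\dim T-\dim Y$, and the preimage of $U$ is dense in it;
\item for every numerical class $\xi$ on $T$, one has $\mathrm{pr}_{Z*}\,\mathrm{pr}_T^*\,\xi=f^*\tau_*\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Kleiman's theorem \cite[Theorem 2]{Kl}, applied to $Z$ and to the components of $Z\setminus U$. By (1) the fibre square has no excess, so (2) follows from \cite[Proposition 6.6]{Ful} and from the fact that $g$ acts trivially on numerical classes.
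\end{proof}

Kleiman's theorem also shows that, on a homogeneous variety, pseudo-effective classes of complementary dimensions have non-negative intersection. We use this without further comment.

\section{Complete intersections on the incidence variety}\label{sec.flag}

Let
\[
Y=Y_N=\{(x,h)\in\bP^N\times\check\bP^N\mid x\in h\}.
\]
This is a smooth divisor of bidegree $(1,1)$, of dimension $2N-1$, homogeneous under $\mathrm{SL}_{N+1}$. We write $H_1,H_2$ for the pullbacks of the hyperplane classes of the two factors. The only non-zero monomials of top degree are $H_1^NH_2^{N-1}=H_1^{N-1}H_2^N=1$, so that
\begin{equation}\label{eq.top}
(xH_1+yH_2)^{2N-1}=\binom{2N-1}{N}(xy)^{N-1}(x+y).
\end{equation}

\begin{theo}\label{thm.flag}
Let $a\geq b\geq1$ be integers, put $c=a+b$ and assume $N\geq2c$. For $0<t\leq1$ consider the class
\[
\alpha_t=(H_1+tH_2)^a\,(tH_1+H_2)^b
\]
of codimension $c$ on $Y_N$. Then
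\[
\mob(\alpha_t)\geq\binom{2N-1}{N}t^{N-1}
\qquad\text{and}\qquad
t^{N-1+b/c}\lesssim\hvol(\alpha_t)\leq\avol(\alpha_t)\lesssim t^{N-1+b/c}.
\]
In particular $\mob(\alpha_t)/\avol(\alpha_t)\to\infty$ as $t\to0$.
\end{theo}

\subsection{Products of linear spaces}\label{sec.linear}

In this subsection $N\geq2$ is arbitrary. For $0\leq i,j\leq N$ with $(i,j)\neq(0,0)$, put
\[
\gamma_{i,j}=H_1^{N-i}H_2^{N-j}\in N_{i+j-1}(Y).
\]
For $i,j\geq0$ with $i+j\leq N-1$, choose linear subspaces $\Lambda\subset\bP^N$ and $\Lambda'\subset\check\bP^N$ of dimensions $i$ and $j$ such that every hyperplane in $\Lambda'$ contains $\Lambda$. Then $\Lambda\times\Lambda'$ is contained in $Y$, and we denote its class by $\Pi_{i,j}\in N_{i+j}(Y)$. We set $\Pi_{i,j}=0$ if one of the indices is negative. Note that $H_1\Pi_{i,j}=\Pi_{i-1,j}$ and $H_2\Pi_{i,j}=\Pi_{i,j-1}$.

\begin{lem}\label{lem.split}
If $1\leq i+j\leq N$, then $\gamma_{i,j}=\Pi_{i-1,j}+\Pi_{i,j-1}$.
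\end{lem}

\begin{proof}
Write the equation of $Y$ as $\sum_{l=0}^N x_lh_l=0$. Let $\Lambda$ be the coordinate subspace with coordinates $x_0,\dots,x_i$, and $\Lambda'$ the one with coordinates $h_i,\dots,h_{i+j}$. The class $\gamma_{i,j}$ is represented by the divisor that $Y$ cuts on $\Lambda\times\Lambda'$, and this divisor has equation $x_ih_i=0$.
\end{proof}

\subsection{An inequality for nef classes on alterations}

\subsubsection{}
Let $\phi\colon Y'\to Y$ be an alteration with $Y'$ smooth, and let $A$ be a nef class on $Y'$. We record the degrees of $A$ on the linear spaces contained in the fibres of the two projections:
\[
p_i=A^i\cdot\phi^*\Pi_{i,0},\qquad q_i=A^i\cdot\phi^*\Pi_{0,i}\qquad(0\leq i\leq N-1).
\]
By Lemma \ref{lem.split} we have $p_i=A^iH_1^{N-1-i}H_2^N$, and symmetrically for $q_i$. Both sequences are therefore log-concave, and $p_0=q_0=\deg\phi\geq1$.

\begin{lem}\label{lem.product}
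If $i,j\geq0$ and $i+j\leq N-1$, then $A^{i+j}\cdot\phi^*\Pi_{i,j}\leq2^{ij}\,p_i\,q_j$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem.translate} to $\phi$ and to a subvariety $T=\Lambda\times\Lambda'$ of class $\Pi_{i,j}$, taking for $U$ the locus where $\phi$ is quasi-finite. We obtain $\phi^*\Pi_{i,j}=\sum_l[T_l]$, where each $T_l$ is an alteration of a translate of $T$. In particular $H_1^iH_2^j\cdot T_l\geq1$. Lemma \ref{lem.hodge}(2) on $T_l$ then gives
\[
A^{i+j}\cdot T_l\ \leq\ 2^{ij}\,(A^iH_2^j\cdot T_l)\,(A^jH_1^i\cdot T_l).
\]
The two factors on the right are non-negative, and their sums over $l$ are $p_i$ and $q_j$ respectively.
\end{proof}

\begin{prop}\label{prop.flag}
If $1\leq c\leq N/2$, then
\[
A^{2N-1}\ \lesssim\ (p_c\,q_c)^{(N-1)/c}\,\big(p_c^{1/c}+q_c^{1/c}\big).
\]
\end{prop}

For $A=xH_1+yH_2$ on $Y$ itself we have $p_c=x^c$ and $q_c=y^c$, and we recover \eqref{eq.top} up to a constant. The content of the proposition is that no alteration does better.

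\begin{proof}
By continuity we may assume that $A$ is ample. The numbers
\[
m_{i,j}=A^{i+j-1}\cdot\phi^*\gamma_{i,j}\qquad\big((i,j)\neq(0,0)\big)
\]
are then positive. We have $m_{N,N}=A^{2N-1}$, $m_{i+1,0}=p_i$ and $m_{0,j+1}=q_j$. Let $i\leq i'$ and $j\leq j'$. Lemma \ref{lem.hodge}(2) on $Y'$, with $B=H_1$, $D=H_2$, $u=i'-i$, $v=j'-j$ and $\Omega=A^{i+j-1}H_1^{N-i'}H_2^{N-j'}$, reads
\[
m_{i',j'}\,m_{i,j}\ \lesssim\ m_{i,j'}\,m_{i',j}.
\]
We use the two instances
\[
m_{N,N}\,m_{c,0}\lesssim m_{c,N}\,m_{N,0}
\qquad\text{and}\qquad
m_{c,N}\,m_{0,c}\lesssim m_{0,N}\,m_{c,c}.
\]
Together they give
\begin{equation}\label{eq.step1}
A^{2N-1}\ \lesssim\ p_{N-1}\,q_{N-1}\cdot\frac{m_{c,c}}{p_{c-1}\,q_{c-1}} .
\end{equation}
Since $2c\leq N$, Lemma \ref{lem.split} shows that $\gamma_{c,c}=\Pi_{c,c-1}+\Pi_{c-1,c}$. By Lemma \ref{lem.product},
\[
m_{c,c}\ \lesssim\ p_c\,q_{c-1}+p_{c-1}\,q_c .
\]
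Substituting in \eqref{eq.step1}, we find
\[
A^{2N-1}\ \lesssim\ p_{N-1}\,q_{N-1}\Big(\frac{p_c}{p_{c-1}}+\frac{q_c}{q_{c-1}}\Big).
\]
Finally, $p_0\geq1$ and $c\leq N-1$, so \eqref{eq.logconc} gives
\[
p_{N-1}\leq p_0\,(p_c/p_0)^{(N-1)/c}\leq p_c^{(N-1)/c}
\qquad\text{and}\qquad
p_c/p_{c-1}\leq(p_c/p_0)^{1/c}\leq p_c^{1/c}.
\]
The same holds for the $q_i$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.flag}}

By \eqref{eq.top}, the ample classes $H_1+tH_2$ and $tH_1+H_2$ both have top self-intersection $\binom{2N-1}{N}t^{N-1}(1+t)$. The bound for the mobility thus follows from Proposition \ref{prop.lower}.

Next let $\phi_l\colon Y'_l\to Y$ be finitely many smooth alterations, with nef classes $A_l$ such that $\sum_l\phi_{l*}(A_l^c)\preceq\alpha_t$. Write $P_l$ and $Q_l$ for the numbers $p_c$ and $q_c$ attached to $A_l$. Intersecting with $\Pi_{c,0}$ and $\Pi_{0,c}$, we get
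\[
\sum_lP_l\leq\alpha_t\cdot\Pi_{c,0}=t^b,\qquad\sum_lQ_l\leq\alpha_t\cdot\Pi_{0,c}=t^a\leq t^b .
\]
In particular $\sum_lP_lQ_l\leq t^c$. Since $(N-1)/c\geq1$, Proposition \ref{prop.flag} yields
\[
\sum_lA_l^{2N-1}\ \lesssim\ t^{b/c}\sum_l(P_lQ_l)^{(N-1)/c}
\ \leq\ t^{b/c}\Big(\sum_lP_lQ_l\Big)^{(N-1)/c}\ \leq\ t^{N-1+b/c}.
\]
This is the upper bound for $\avol(\alpha_t)$.

For the lower bound, take $A=\frac12(t^{b/c}H_1+t^{a/c}H_2)$. Expand $A^c$ and $\alpha_t$ as polynomials in $H_1$ and $H_2$. The coefficient of $H_1^iH_2^{c-i}$ is at most $t^{(bi+a(c-i))/c}$ in $A^c$, and at least $t^{|i-a|}$ in $\alpha_t$. The first exponent is affine in $i$, the second is convex, and they agree for $i=0$ and $i=c$. Hence $A^c\preceq\alpha_t$, and \eqref{eq.top} gives $\hvol(\alpha_t)\geq A^{2N-1}\gtrsim t^{N-1+b/c}$.\qed

\begin{rem}
On $\bP^N\times\bP^N$ itself, the classes $H_1+tH_2$, $tH_1+H_2$ and $t^{b/c}H_1+t^{a/c}H_2$ have the same top self-intersection. Restriction to $Y$ favours the first two over the third. On the other hand $Y$ is still covered by products of large linear spaces, and this is what prevents another model from making up the difference.
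\end{rem}

\section{Quotients by an involution}\label{sec.quotient}

Proposition \ref{prop.lower} allows us to construct mobile cycles on a cover of $X$, whereas \eqref{eq.vol} only involves divisors on birational models. We now exploit this difference.

\begin{theo}\label{thm.quotient}
Let $3\leq k\leq n-2$, and assume that $(n,k)$ is not one of $(6,3)$, $(6,4)$, $(7,3)$, $(8,4)$. There exist a smooth projective rational variety $X$ of dimension $n$, big classes $\alpha_t\in N_k(X)$ for $0<t\leq1$, and a number $\eta>0$ such that
\[
\mob(\alpha_t)\geq10\,(t^2+t^3)\qquad\text{and}\qquad\hvol(\alpha_t)\lesssim t^{2+\eta}.
\]
For $(n,k)=(5,3)$ one has $\hvol(\alpha_t)\leq10\,(8t)^{5/2}$, so that $\hvol(\alpha_t)<\mob(\alpha_t)$ for $t\leq2^{-15}$.
\end{theo}

\subsection{The construction}\label{sec.construction}

\subsubsection{}
Let $N\geq3$ be odd and let $\omega$ be a symplectic form on $\bC^{N+1}$. It identifies $Y=Y_N$ with
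\[
\{(x,y)\in\bP^N\times\bP^N\mid\omega(x,y)=0\}.
\]
The exchange of the two factors is an involution $\sigma$ of $Y$, which interchanges $H_1$ and $H_2$. Let $Q$ be the homogeneous variety of isotropic lines in $\bP^N$, and put
\[
\widetilde Y=\{(x,y,\ell)\mid\ell\in Q,\ x,y\in\ell\}.
\]
Two distinct orthogonal points span an isotropic line, so $\widetilde Y\to Y$ is birational. The quotient $\widetilde Y/\sigma$ parametrizes effective divisors of degree two on isotropic lines. It is the projectivization of a vector bundle of rank three on $Q$, hence smooth and rational.

Fix $m\geq0$ and put
\[
W=Y\times\bP^m,\qquad\widetilde W=\widetilde Y\times\bP^m,\qquad X=(\widetilde Y/\sigma)\times\bP^m .
\]
We have a birational morphism $\mu\colon\widetilde W\to W$ and a flat double cover $\pi\colon\widetilde W\to X$. Let $G$ be the hyperplane class of $\bP^m$. For a given codimension $c$ and for $0<t\leq1$, we set
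\begin{equation}\label{eq.alpha}
L_t=H_1+tH_2+G,\qquad\alpha_t=\pi_*\mu^*(L_t^c).
\end{equation}

\subsubsection{}\label{sec.models}
Let $\phi\colon X'\to X$ be a birational morphism of projective varieties. Choose a $\sigma$-equivariant resolution $W'$ of the component of $X'\times_X\widetilde W$ that dominates $\widetilde W$. It comes with a $\sigma$-invariant alteration $\pi'\colon W'\to X'$ of degree two, and with equivariant birational morphisms $\psi\colon W'\to\widetilde W$ and $\rho=\mu\circ\psi\colon W'\to W$.

\begin{lem}\label{lem.pullback}
Let $B_1,\dots,B_c$ be nef classes on $X'$. Put $\beta=\phi_*(B_1\cdots B_c)$ and $B_i'=\pi'^*B_i$. Then $\rho_*(B_1'\cdots B_c')=\mu_*\pi^*\beta$. If moreover $\beta\preceq\alpha_t$, then
\[
B_1'\cdots B_c'\cdot\rho^*\xi\ \leq\ 2\,L_t^c\cdot\xi
\]
for every $\sigma$-invariant effective class $\xi\in N_c(W)$.
\end{lem}

\begin{proof}
The class $\zeta=\psi_*(B_1'\cdots B_c')$ is $\sigma$-invariant, and $\pi_*\zeta=2\beta$. Since $\pi^*\pi_*=1+\sigma_*$, we get $\zeta=\pi^*\beta$, which proves the first assertion. Flat pullback and push-forward preserve pseudo-effectivity. Thus $\beta\preceq\alpha_t$ implies
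\[
\mu_*\pi^*\beta\ \preceq\ \mu_*\pi^*\alpha_t=L_t^c+\sigma_*(L_t^c).
\]
It remains to intersect with $\xi$ on the homogeneous variety $W$.
\end{proof}

\subsection{An inequality for invariant nef classes}

\subsubsection{}
For the rest of this section $N=3$, so that $Y$ has dimension $5$. Put $H=H_1+H_2$ and $S=\Pi_{1,1}$. We have $H^4=4\gamma_{0,2}+6\gamma_{1,1}+4\gamma_{2,0}$, so Lemma \ref{lem.split} and \eqref{eq.top} give
\begin{equation}\label{eq.H4}
H^4=10\,(\Pi_{1,0}+\Pi_{0,1})=10\,H\cdot S,\qquad H^5=20 .
\end{equation}
We pull these classes back to $W'$ without change of notation. For a $\sigma$-invariant nef class $A$ on $W'$, and for $0\leq i\leq5$ and $0\leq j\leq m$, put
\[
w_{i,j}=A^{i+j}H^{5-i}G^{m-j},\qquad s_j=A^{2+j}\cdot S\cdot G^{m-j}.
\]

\begin{prop}\label{prop.invariant}
For $0\leq j\leq m$ one has
\begin{enumerate}
\item $w_{3,j}\leq4\,A^{3+j}H_1H_2\,G^{m-j}$;
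\item $w_{5,j}^3\,w_{0,j}^2\leq w_{3,j}^5$;
\item $w_{5,j}^2\,w_{0,j}^3\leq(40\,s_j)^5$.
\end{enumerate}
\end{prop}

\begin{proof}
Adding a small invariant ample class to $A$, we may assume that $A$ is ample, so that all the $w_{i,j}$ are positive. We fix $j$, drop it from the notation, and put $\Theta=A^jG^{m-j}$.

By invariance $\Theta A^3H_1^2=\Theta A^3H_2^2$. By Lemma \ref{lem.hodge}(1), this common value is at most $\Theta A^3H_1H_2$. Expanding $w_3=\Theta A^3(H_1+H_2)^2$ proves (1). Part (2) follows from \eqref{eq.logconc}.

To prove (3), view $Y$ again as the variety of incident points and planes in $\bP^3$. Fix a plane $P$ and a point $o\in P$, and consider the variety of triples (point, plane, line)
\[
T=\{(x,h,\ell)\mid o\in\ell\subset P,\ \ x\in\ell\subset h\},
\]
with its projection $\tau\colon T\to Y$. It is a $\bP^1\times\bP^1$-bundle over the pencil of lines through $o$ in $P$. The class $F$ of a fibre is nef, and $\tau_*F=S$. Moreover $\tau$ maps $T$ birationally onto $\{(x,h)\in Y\mid x\in P,\ o\in h\}$. The latter is the irreducible and reduced divisor in $\bP^2\times\bP^2$ defined by a bilinear form of rank two. Therefore $\tau_*[T]=H_1H_2$.

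Apply Lemma \ref{lem.translate} to $W'\to Y$ and $\tau$, taking for $U$ the locus where $\rho$ is an isomorphism. The resulting $T'$ is birational to $T\times\bP^m$, so it is irreducible, of dimension $m+3$. The classes $[T']$ and $F$ on $T'$ push forward to $H_1H_2$ and $S$ on $W'$. Lemma \ref{lem.hodge}(2) on $T'$, with $\Omega=\Theta A$, $B=H$, $D=F$ and $u=v=1$, now reads
\[
(\Theta A^3H_1H_2)\,(\Theta AH\cdot S)\ \leq\ 2\,(\Theta A^2HH_1H_2)\,(\Theta A^2\cdot S).
\]
On the left, the first factor is at least $w_3/4$ by (1), and the second equals $w_1/10$ by \eqref{eq.H4}. On the right, $2\,\Theta A^2HH_1H_2\leq\Theta A^2H^3=w_2$. Hence
\[
w_1w_3\leq40\,w_2\,s .
\]
In terms of the non-increasing ratios $e_i=w_i/w_{i-1}$, this says that $e_1e_3\leq40\,s/w_0$. We conclude that
\[
w_5/w_0=e_1e_2e_3e_4e_5\ \leq\ e_1^2e_3^3\ \leq\ (e_1e_3)^{5/2}\ \leq\ (40\,s/w_0)^{5/2},
\]
which is (3).
\end{proof}

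\begin{rem}
Invariance is essential in (3). For $m=0$ and $A=H_1+tH_2$ one has $s_0=2t$, while $w_{5,0}\geq10\,t^2$.
\end{rem}

\subsection{Proof of Theorem \ref{thm.quotient}}

Take $N=3$, $m=n-5$ and $c=n-k$ in \ref{sec.construction}. The assumptions $c\geq2$ and $k\geq3$ mean that $0\leq c-2\leq m$. By Proposition \ref{prop.lower} and \eqref{eq.top},
\[
\mob(\alpha_t)\ \geq\ L_t^n=10\binom n5(t^2+t^3).
\]
In particular $\alpha_t$ is big.

Let $\phi\colon X'\to X$ be birational, and let $B$ be a big and nef class on $X'$ with $\phi_*(B^c)\preceq\alpha_t$. In the notation of \ref{sec.models}, put $A=\pi'^*B$. This is a $\sigma$-invariant nef class, and we have to bound
\[
V=w_{5,m}=A^n=2B^n .
\]
On $Y$ we compute
\[
(H_1+tH_2)^2\cdot S=2t,\qquad(H_1+tH_2)^3H_1H_2=3(t+t^2),\qquad(H_1+tH_2)^5=10(t^2+t^3).
\]
Apply Lemma \ref{lem.pullback} to the products of $S$, $H^5$, $H_1H_2$ and $[Y]$ with suitable powers of $G$. Using Proposition \ref{prop.invariant}(1) for the third of them, we obtain
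\begin{equation}\label{eq.tests}
\begin{aligned}
s_{c-2}&\leq2c(c-1)\,t, &\qquad w_{0,c}&\lesssim1\quad\text{if }k\geq5,\\
w_{3,c-3}&\lesssim t\quad\text{if }c\geq3, &\qquad w_{5,c-5}&\lesssim t^2\quad\text{if }c\geq5 .
\end{aligned}
\end{equation}

Suppose first that $m=0$, that is $(n,k)=(5,3)$. Then $w_{0,0}=20$ and $s_0\leq4t$, and Proposition \ref{prop.invariant}(3) gives $V\leq20\,(8t)^{5/2}$. This proves the last assertion of the theorem.

Suppose now that $m\geq1$, and define $\nu\geq0$ by $w_{0,m}=20\,\nu^m$. Lemma \ref{lem.hodge}(2) for the classes $A,H,G$, with $\Omega=A^j$, $u=5$ and $v=m-j$, gives
\[
V\,w_{0,j}\ \lesssim\ w_{0,m}\,w_{5,j}.
\]
Taking $j=0$ shows that $\nu>0$. The sequence $(w_{0,j})_j$ starts with $w_{0,0}=20$, so \eqref{eq.logconc}, extended to nef classes by continuity, gives $w_{0,j}\geq20\,\nu^j$. Thus
\begin{equation}\label{eq.nu}
w_{0,j}\gtrsim\nu^j\qquad\text{and}\qquad w_{5,j}\gtrsim V\nu^{j-m}\qquad(0\leq j\leq m).
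\end{equation}
Recall that $m=c+k-5$. We combine \eqref{eq.nu} with \eqref{eq.tests}, using Proposition \ref{prop.invariant}(3) for $j=c-2$ and Proposition \ref{prop.invariant}(2) for $j=c-3$. This yields
\begin{align}
V^2\,\nu^{3c-2k}&\lesssim t^5, \label{eq.A}\\
\nu&\lesssim1 &&\text{if }k\geq5, \label{eq.B}\\
V^3\,\nu^{2c-3k}&\lesssim t^5 &&\text{if }c\geq3, \label{eq.C}\\
V\,\nu^{-k}&\lesssim t^2 &&\text{if }c\geq5. \label{eq.D}
\end{align}
It remains to eliminate $\nu$.

\smallskip\noindent
\emph{Case 1: $3c\leq2k$.} If $k\leq4$, then $(n,k)$ is $(5,3)$, which has been treated, or $(6,4)$, which is excluded. So $k\geq5$, and \eqref{eq.A} and \eqref{eq.B} give $V\lesssim t^{5/2}$.

\smallskip\noindent
\emph{Case 2: $3c>2k$ and $c<k$.} Here $c\geq3$. Raise \eqref{eq.A} to the power $3k-2c>0$, raise \eqref{eq.C} to the power $3c-2k>0$, and multiply. We get $V^{5c}\lesssim t^{5n}$. Hence $V\lesssim t^{n/c}$, and $n/c>2$.

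\smallskip\noindent
\emph{Case 3: $c\geq k$.} If $c\leq4$, then $(n,k)$ is one of the excluded pairs $(6,3)$, $(7,3)$, $(8,4)$. So $c\geq5$, and \eqref{eq.D} gives $\nu^k\gtrsim V/t^2$. Substituting in \eqref{eq.A}, we find $(V/t^2)^{3c/k}\lesssim t$, that is $V\lesssim t^{2+k/(3c)}$.

\smallskip
In each case the implied constant is independent of $X'$, $B$ and $t$, and the theorem is proved.\qed

\section{Products of nef classes on birational models}\label{sec.mixed}

The classes of Theorem \ref{thm.flag} are products of ample classes. One may therefore ask for a weaker form of Fujita approximation: is $\mob(\alpha)$ the supremum of the numbers $\mob(\beta)$, where $\beta\preceq\alpha$ is the push-forward of a product of nef classes on a birational model? The construction of \ref{sec.construction} shows that it is not.

\begin{theo}\label{thm.mixed}
Let $X$ be the smooth rational ninefold of \ref{sec.construction} with $N=5$ and $m=0$, and let $\alpha_t$ be the class \eqref{eq.alpha} with $c=2$. Then $\mob(\alpha_t)\geq126\,t^4$. On the other hand, let $\phi\colon X'\to X$ be birational and let $B_1,B_2$ be nef classes on $X'$ such that $\beta=\phi_*(B_1B_2)\preceq\alpha_t$. Then $\mob(\beta)\lesssim t^{9/2}$.
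\end{theo}

\begin{proof}
The first assertion follows from Proposition \ref{prop.lower} and \eqref{eq.top}. For the second, use the notation of Lemma \ref{lem.pullback} and put $\bar\beta=\mu_*\pi^*\beta=\rho_*(B_1'B_2')$. This class is $\sigma$-invariant, so we may write
\[
x=\bar\beta\cdot\Pi_{2,0}=\bar\beta\cdot\Pi_{0,2},\qquad y=\bar\beta\cdot\Pi_{1,1}.
\]
Lemma \ref{lem.pullback} gives $y\leq4t$.

Since $N=5$, the variety $Y$ contains a product of two planes, of class $\Pi_{2,2}$. By Lemma \ref{lem.translate}, the preimage in $W'$ of a general translate of it is an irreducible fourfold of class $\rho^*\Pi_{2,2}$. Apply Lemma \ref{lem.hodge}(1) on this fourfold to $H_1$ and $H_2$, with $\Omega=B_1'B_2'$. We obtain $x^2\leq y^2$, so that $x\leq4t$. By Lemma \ref{lem.split}, the class $(H_1+H_2)^7$ is a linear combination of $\Pi_{2,0}$, $\Pi_{1,1}$ and $\Pi_{0,2}$ with non-negative coefficients. Hence
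\[
\bar\beta\cdot(H_1+H_2)^7\lesssim t .
\]

Let $\kappa\colon X\to Y/\sigma$ be the birational morphism induced by $\mu$, and let $\bar H$ be the ample $\bQ$-divisor class on $Y/\sigma$ whose pullback is $H_1+H_2$. Then
\[
\kappa_*\beta\cdot\bar H^7=\tfrac12\,\bar\beta\cdot(H_1+H_2)^7\lesssim t .
\]
A cycle through general points pushes forward to a cycle through their images, so $\mob(\beta)\leq\mob(\kappa_*\beta)$. By \cite[Proposition 5.1]{Le} and continuity, on a projective $n$-fold with an ample class $\bar H$ there is a constant $C$ such that
\[
\mob(\xi)\leq C\,(\xi\cdot\bar H^k)^{n/(n-k)}
\]
for all pseudo-effective classes $\xi$ of dimension $k$. Applying this on the fixed variety $Y/\sigma$ gives $\mob(\beta)\lesssim t^{9/2}$.
\end{proof}

\begin{rem}
Theorem \ref{thm.flag} shows that it is not enough to allow covers in \eqref{eq.vol}, and Theorem \ref{thm.mixed} that it is not enough to allow products of different nef classes. All our lower bounds come from Proposition \ref{prop.lower}, which allows both at once. We do not know whether finite sums of such contributions always compute the mobility.
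\end{rem}

\end{document}
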